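\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\pin}{pin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
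\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hcI}{\mathrm h\mathcal I}

\title{The Inverse Inertia Problem for Graphs\\ of Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrett, Hall and Loewy determined the possible inertias of a real
symmetric matrix whose graph is a given forest. We do the same for
every graph of treewidth at most three, by means of an explicit list
of combinatorial moves. For these graphs the real and Hermitian
answers agree, the inertia set can be computed in cubic time, and
the minimum rank is attained by an inertia-balanced matrix. For
treewidth two we obtain a closed formula of the same shape as the one
for forests. The bound three is sharp: for treewidth four the inverse
inertia problem and the minimum rank problem are NP-hard, and there is
a cubic graph on sixteen vertices that is not inertia-balanced.
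\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices. We write $\cS(G)$ for the
set of real symmetric matrices, indexed by the vertices, whose
off-diagonal entries are nonzero precisely on the edges of $G$, and
$\cH(G)$ for the corresponding set of Hermitian matrices. The diagonal
is unrestricted. The least rank in $\cS(G)$ is $\mr(G)$, and the least
rank of a positive semidefinite member is $\mr_+(G)$.

\begin{definition}
The \emph{partial inertia} $\pin(A)$ of a Hermitian matrix or form is
the pair consisting of its numbers of positive and of negative
eigenvalues. The \emph{inertia set} and \emph{Hermitian inertia set}
of $G$ are
\[
\cI(G)=\{\pin(A):A\in\cS(G)\},\qquad
\hcI(G)=\{\pin(A):A\in\cH(G)\}.
\]
The graph is \emph{inertia-balanced} if $\cI(G)$ contains a pair
$(r,s)$ with $r+s=\mr(G)$ and $|r-s|\le1$.
\end{definition}

The inverse inertia problem is to determine $\cI(G)$. It was posed by
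Barrett, Hall and Loewy \cite{BHL}, whose main theorem solves it for
forests. Let $\MD_k(G)$ be the largest number of components left by
deleting $k$ vertices. They proved that for a forest $G$ we have
$(r,s)\in\cI(G)$ exactly when
\begin{equation}\label{eq:forest}
k\le r,\quad k\le s,\quad n-\MD_k(G)+k\le r+s\le n
\quad\text{for some }k\ge0,
\end{equation}
and that this description is wrong for every graph with a cycle. They
also found the first graph that is not inertia-balanced, and asked for
the complexity of computing the inertia set of a tree.

Much of the later work concerns small separations. Van der Holst
\cite{vdH1} gave a formula for the minimum rank of a graph with a
$2$-separation. Barrett, Butler, Hall, Sinkovic, So, Starr and
Yielding \cite{atoms} reduced the inverse inertia problem to
$3$-connected graphs that are not joins, and settled it for graphs on
at most seven vertices. Such reductions handle treewidth two
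recursively, but they give no way to break up a general $3$-connected
graph. There are also combinatorial formulas for $\mr$ on outerplanar
graphs \cite{SK} and for $\mr_+$ in treewidth two \cite{EEHHR}, and
results on the inertias of complements of partial $k$-trees
\cite{vdH2}. For unrestricted graphs, computing $\mr$ is complete for
the existential theory of the reals, by work of Grace, Hall, Jensen
and Lawrence (see \cite[Problem A20]{SCM}). Over a fixed finite field,
Perles and Weinstein \cite{PW} minimize the rank of a not necessarily
symmetric pattern of any bounded treewidth in polynomial time. Their
method enumerates subspaces and so depends on the finiteness of the
field.

Forests are the graphs of treewidth at most one. We solve the problem
for treewidth at most three, a class with infinitely many
$3$-connected members, among them all Halin graphs and all $3$-trees.
Section~\ref{S3} lists finitely many local moves, each with a cost
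$(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. The moves refer only to sets of
at most three vertices and to signs. A \emph{reduction} of $G$ is a
sequence of moves that removes every vertex, and its cost is the sum
of the costs of its moves. Pairs are compared coordinatewise.

\begin{theorem}\label{Th_main}
Let $G$ be a graph on $n$ vertices of treewidth at most three.
\begin{enumerate}
\item $\cI(G)=\hcI(G)$, and $(r,s)$ lies in this set if and only if
$r+s\le n$ and $G$ has a reduction of cost at most $(r,s)$.
\item $\cI(G)$, and hence $\mr(G)$ and $\mr_+(G)$, can be computed in
$O(n^3)$ steps.
\item Let $(r,s)\in\cI(G)$ with $r>s$. If $4\nmid r-s$ then
$(r-1,s+1)\in\cI(G)$, and if $4\mid r-s$ then $(r-2,s+2)\in\cI(G)$.
In particular $G$ is inertia-balanced.
\end{enumerate}
\end{theorem}

In treewidth two the answer can be put in the form \eqref{eq:forest}.
The \emph{tree cover number} $T(H)$ of a multigraph $H$ is the least
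number of parts in a partition of its vertices into sets that induce
simple trees.

\begin{definition}
Let $G$ have treewidth at most two and let $0\le k\le n$. Then
$\TC_k(G)$ is the maximum of $T(H)$ over the multigraphs $H$ of
treewidth at most two that arise from $G$ by $k$ operations, each of
which deletes a vertex or identifies two vertices. Loops are discarded
and parallel edges are kept.
\end{definition}

\begin{theorem}\label{Th_two}
Let $G$ be a graph on $n$ vertices of treewidth at most two. Then
$(r,s)\in\cI(G)$ if and only if
\[
k\le r,\quad k\le s,\quad n-\TC_k(G)+k\le r+s\le n
\quad\text{for some }k\ge0.
\]
\end{theorem}

Our last result shows that Claim 3 of Theorem~\ref{Th_main} does not
extend to treewidth four, and that Claim 2 does not extend with any
polynomial bound unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{Th_four}
\leavevmode
\begin{enumerate}
\item There is a cubic graph on $16$ vertices, of treewidth four, that
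is not inertia-balanced.
\item For graphs $G$ of treewidth at most four, it is NP-hard to
decide whether a given pair lies in $\cI(G)$, and NP-hard to decide
whether $\mr(G)$ is at most a given integer.
\end{enumerate}
\end{theorem}

Section~\ref{S2} enlarges the class of graphs to a class of diagrams
in which a vertex with three neighbors can be eliminated.
Section~\ref{S3} gives the moves and proves Claim 1 of
Theorem~\ref{Th_main}, and Section~\ref{S4} proves Claims 2 and 3.
Theorems~\ref{Th_two} and~\ref{Th_four} are proved in
Sections~\ref{S5} and~\ref{S6}.

We use the following conventions.
\begin{itemize}
\item $\FF$ is $\RR$ or $\CC$, and a Hermitian matrix $A$ is
identified with the form $x^*Ax$.
\item For a sign $\varepsilon$, the symbol $[\varepsilon]$ means
$(1,0)$ if $\varepsilon=1$ and $(0,1)$ if $\varepsilon=-1$.
\item $\NN$ includes $0$, and $\NN^2_m=\{(p,q)\in\NN^2:p+q=m\}$.
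\item Small sets of vertices are written as words, such as $ab$ or $vab$.
\item A graph has treewidth at most $w$ if and only if it is a
spanning subgraph of a chordal graph $K$ with no clique of size $w+2$.
Such a $K$ has an \emph{elimination order}, in which the later
neighbors of each vertex form a clique of size at most $w$.
\end{itemize}

We end the introduction with some standard facts about inertia. The
first is the Northeast Lemma of \cite{BHL}.

\begin{lemma}\label{L_NE}
If $(p,q)\in\cI(G)$, $(p,q)\le(r,s)$ and $r+s\le n$, then
$(r,s)\in\cI(G)$.
\end{lemma}

For a Hermitian form $A$ on $\FF^V$ and a subspace $U$, put
\[
\pin(A,U)=\pin(A|_U)+(\codim U)\,(1,1).
\]
Passing to a hyperplane lowers each coordinate of the partial inertia
by at most one. Hence
\begin{equation}\label{eq:mono}
U_1\subseteq U_2\quad\Longrightarrow\quad\pin(A,U_2)\le\pin(A,U_1).
\end{equation}

\begin{proposition}\label{P_elim}
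Let $A=d|x_v|^2+2\re(\bar x_vg)+A'$, where the linear form $g$ and the
Hermitian form $A'$ do not involve $x_v$. Let $U=\FF e_v\oplus U'$
with $U'\subseteq\FF^{V\setminus v}$. Then
\[
\pin(A,U)=
\begin{cases}
[\sgn d]+\pin(A'-|g|^2/d,\;U')&\text{if }d\ne0,\\
\pin(A',\;U'\cap\ker g)&\text{if }d=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $d\ne0$, complete the square. If $d=0$ and $g$ vanishes on $U'$,
then $e_v$ is in the radical of $A|_U$. In the remaining case take
$y\in U'$ with $g(y)\ne0$. The span of $e_v$ and $y$ has partial
inertia $(1,1)$, and its orthogonal complement in $U$ projects
isometrically onto $U'\cap\ker g$.
\end{proof}

Repeated use of the second case gives
\begin{equation}\label{eq:border}
\pin\begin{bmatrix}A&B^*\\B&0\end{bmatrix}=\pin(A,\ker B).
\end{equation}

\section{The inertia set of a diagram}\label{S2}

By Proposition~\ref{P_elim}, eliminating a vertex of degree three
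leaves either three entries whose product has a known sign, or a
linear equation in three variables. Diagrams record both outcomes.

\begin{definition}
A \emph{diagram} $\Gamma$ consists of a finite vertex set $V$ and
three kinds of \emph{objects}: a multiset of \emph{edges}, which are
pairs of vertices; a multiset of \emph{triangles} $(abc,\tau)$, which
are triples of vertices with a sign $\tau=\pm1$; and a set of
\emph{ties}, which are sets of one, two or three vertices. Two
vertices are \emph{neighbors} if some object contains both. A
\emph{double edge} is a pair of parallel edges.
\end{definition}

A triangle is a single object. Three edges $ab,bc,ca$ do not count as
a triangle.

\begin{definition}
An edge or triangle is \emph{realized} by a Hermitian matrix $M$ with
zero diagonal whose off-diagonal entries are nonzero precisely on the
pairs contained in that object. For $(abc,\tau)$ we also require that
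the \emph{product} $M_{ab}M_{bc}M_{ca}$ be real and of sign $\tau$.
A subspace $U\subseteq\FF^V$ \emph{satisfies} a tie if some linear
form whose support is exactly that tie vanishes on $U$.

A \emph{realization} of $\Gamma$ over $\FF$ is a pair $(A,U)$ in which
$U$ satisfies every tie and $A$ is the sum of a real diagonal matrix
and one realizing matrix for each edge and each triangle. We put
\[
\cJ_\FF(\Gamma)=\{(r,s):(r,s)\ge\pin(A,U)
\text{ for some realization $(A,U)$ over }\FF\}.
\]
\end{definition}

Rescaling the coordinates takes realizations to realizations. A double
edge can contribute any entry, including zero. Complexification gives
$\cJ_\RR(\Gamma)\subseteq\cJ_\CC(\Gamma)$. A graph is a diagram with
edges only, and \eqref{eq:mono} and Lemma~\ref{L_NE} give the
following.

\begin{observation}\label{Ob_graph}
For a graph $G$ on $n$ vertices,
$\cI(G)=\{(r,s)\in\cJ_\RR(G):r+s\le n\}$ and
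$\hcI(G)\subseteq\cJ_\CC(G)$.
\end{observation}

\begin{observation}\label{Ob_absorb}
Suppose $U$ satisfies a tie containing $a$ and $b$, and either
$\FF=\RR$ or the tie has size two. Then any change in the $ab$ entry
of $A$ can be compensated on the diagonal so that $A|_U$ is unchanged.
\end{observation}

\begin{proof}
For a tie of size two, $x_b$ is a multiple of $x_a$ on $U$. For a real
tie $\alpha x_a+\beta x_b=\gamma x_c$, squaring expresses $x_ax_b$ in
terms of $x_a^2,x_b^2,x_c^2$.
\end{proof}

\begin{definition}
A move from $\Gamma$ to $\Gamma'$ of cost $c$ is \emph{sound} if
$c+\cJ_\RR(\Gamma')\subseteq\cJ_\RR(\Gamma)$. A family of moves from
$\Gamma$ to diagrams $\Gamma_i$, of costs $c_i$, is \emph{exhaustive}
if $\cJ_\CC(\Gamma)\subseteq\bigcup_i\bigl(c_i+\cJ_\CC(\Gamma_i)\bigr)$.
\end{definition}

Soundness is proved over $\RR$ and exhaustiveness over $\CC$. This is
what will make the real and Hermitian answers agree.

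\section{Reduction of diagrams}\label{S3}

There are three groups of moves. Their use of parallel edges and of
vertex identification follows \cite{vdH1}. The configurations in moves
M3 and E2 recall the buddy and cube rules by which Arnborg and
Proskurowski \cite{AP} recognize graphs of treewidth three.

\begin{definition}
The \emph{merging moves} have cost $(0,0)$.
\begin{itemize}
\item[M1.] Replace a double edge by one edge or by nothing.
\item[M2.] If two vertices of a triangle lie together in an edge or a
tie, replace the triangle by its three edges.
\item[M3.] Replace two triangles on the same triple by any nonempty
set of edges on that triple or, if their signs are opposite, by
nothing.
\end{itemize}
\end{definition}

\begin{lemma}\label{L_merge}
Every merging move is sound. For a given pair of objects, the
alternatives offered by the applicable rule are exhaustive.
\end{lemma}

\begin{proof}
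Exhaustiveness is clear, once we note that $M$ and $-M$ realize
triangles of opposite signs. This also proves soundness of the last
alternative of M3. Any real number is a sum of two nonzero reals, one
of which has a prescribed sign. This proves soundness of M1, and of M2
in the case of an edge. For M2 in the case of a tie,
Observation~\ref{Ob_absorb} lets us reverse the sign of one entry.

For M3, let the required entries be $s_1,s_2,s_3$ with $s_1\ne0$, and
let the signs be $\tau,\tau'$. Give the two triangles entries $t_i$
and $s_i-t_i$. Choose $t_1$ so that $t_1(s_1-t_1)$ has sign
$\tau\tau'$. Then choose $t_2,t_3$ of large absolute value so that
$t_1t_2t_3$ has sign $\tau$. The second product has sign $\tau'$.
\end{proof}

Each merging move lowers the number of triangles, or keeps it and
lowers the number of edges, so merging terminates. Call a vertex $v$
\emph{ready} if it has at most three neighbors and no merging move
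applies to two objects that both contain $v$. Each remaining move
removes a ready vertex $v$ and replaces all objects containing $v$ by
objects on its neighbors, which we name from among $a,b,c$.

\begin{definition}
The \emph{tie moves} have cost $(1,1)$. They apply to a ready vertex
$v$ that lies in a tie, according to a smallest tie containing $v$.
\begin{itemize}
\item[T1.] The tie is $\{v\}$. Discard it and the edges at $v$, remove
$v$ from the other ties, and turn each triangle on $v$ into the edge
joining its other two vertices.
\item[T2.] The tie is $va$. Discard it and any edge $va$. Turn each
triangle $vab$ into a double edge $ab$, and each tie $vab$ into either
the tie $ab$ or the tie $\{b\}$. In all other objects rename $v$ as $a$.
\item[T3.] The only tie at $v$ is $vab$. Replace the objects at $v$ by
a double edge $ab$ and, if $vc$ was an edge, edges $ac$ and $bc$.
\item[T4.] The ties at $v$ are $vab$, $vac$ and possibly $vbc$.
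Replace the objects at $v$ by a double edge $ab$ and the tie $abc$. If
$vbc$ was not a tie, the tie $bc$ may be used instead of $abc$.
\end{itemize}
\end{definition}

In T3 and T4 there is no triangle at $v$, since otherwise M2 would
apply.

\begin{lemma}\label{L_tie}
The tie moves at a ready vertex that lies in a tie are sound and
exhaustive.
\end{lemma}

\begin{proof}
The chosen tie expresses $x_v$ on $U$ in terms of the other
coordinates. Thus $U$ projects isomorphically onto a subspace
$U'\subseteq\FF^{V\setminus v}$ whose codimension is smaller by one.
This accounts for the cost. For exhaustiveness we substitute for
$x_v$. For soundness we start with a real realization $(A',U')$ of the
new diagram, define $x_v$ as a linear function on $U'$, and let $U$ be
its graph.

For T1 we have $x_v=0$, and both directions are immediate, because the
entries in row $v$ may be chosen at will.

For T2, substituting $x_v=\lambda x_a$ with $\lambda\ne0$ produces the
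listed objects; the product of a renamed triangle is multiplied by
$|\lambda|^2$. Conversely put $x_v=x_a$. A triangle $vab$ takes its
$vb$ and $ab$ entries from the double edge. Its $va$ entry contributes
only a multiple of $x_a^2$ and is chosen to give the right sign. A tie
$vab$ is satisfied by adding a generic multiple of $x_v-x_a$ to the
form with support $ab$ or $\{b\}$.

In T3 and T4 we have $x_v=\alpha x_a+\beta x_b$ on $U$, with
$\alpha\beta\ne0$. In T3 an edge $vc$ becomes two edges $ac,bc$. Every
other term involving $x_v$ becomes a form in $x_a,x_b$, which is
represented by a double edge and the diagonal. In T4 this includes the
term of an edge $vc$, because $x_v=\alpha'x_a+\gamma'x_c$ gives
\[
(\alpha-\alpha')x_a+\beta x_b-\gamma'x_c=0 .
\]
This relation has support $abc$ or $bc$. If it has support $bc$ and
$vbc$ is a tie, substitution in that tie gives a second relation in
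which $x_a$ occurs. A generic combination of the two has support
$abc$. This proves exhaustiveness.

For soundness of T3, put $x_v=px_a+qx_b$, where $p,q$ are the entries
of the new edges $ac,bc$, or $p=q=1$ if there are none. For T4 with
the relation $\alpha x_a+\beta x_b+\gamma x_c=0$, put
\[
x_v=\alpha x_a-\beta x_b=2\alpha x_a+\gamma x_c=-2\beta x_b-\gamma x_c ,
\]
and for T4 with the tie $bc$ put $x_v=x_a+x_b$. The original ties are
then satisfied. Give each edge at $v$ the entry $1$. On $U$ the
resulting form differs from $A'$ by a quadratic form in $x_a,x_b$.
This is a combination of $x_a^2,x_b^2,x_v^2$ and can be corrected on
the diagonal.
\end{proof}

\begin{definition}
The \emph{free moves} apply to a ready vertex $v$ that lies in no tie,
and are listed in Table~\ref{tab}. A move of cost $[\varepsilon]$ is a
\emph{pivot} of sign $\varepsilon$. Either sign may be chosen, subject
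to the stated condition.
\end{definition}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|l|l}
Objects at $v$&Move&Cost&Replacement&Condition\\\hline
edges only, to&A1&$[\varepsilon]$&nothing, edge $N$, or triangle $(N,-\varepsilon)$,&\\
the set $N$&&&\quad as $|N|\le1$, $|N|=2$, or $|N|=3$&\\
&A2&$0$&tie $N$ (nothing if $N=\emptyset$)&\\\hline
$(vab,\tau)$&B1&$[\varepsilon]$&edge $ab$&\\
&B2&$[\varepsilon]$&nothing&$\varepsilon=\tau$\\
&B3&$0$&tie $ab$&\\\hline
$(vab,\tau)$&C1&$[\varepsilon]$&triangle $(abc,\tau)$&\\
and edge $vc$&C2&$[\varepsilon]$&edges $ac,bc$, double edge $ab$&$\varepsilon=\tau$\\
&C3&$0$&tie $abc$, edge $ab$&\\\hline
$(vab,\tau_1)$,&D1&$[\varepsilon]$&edge $bc$, one or both of edges $ab,ac$&\\
$(vac,\tau_2)$&D2&$[\varepsilon]$&edge $bc$&$\varepsilon\in\{\tau_1,\tau_2\}$\\
&D3&$0$&tie $abc$, edges $ab,ac$&\\
&D4&$0$&tie $bc$, edge $ab$&\\
&D5&$0$&tie $bc$&$\tau_1=-\tau_2$\\\hline
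three triangles,&E1&$[\varepsilon]$&any subset of the edges $ab,ac,bc$&\\
signs $\tau_1,\tau_2,\tau_3$&E2&$0$&triangle $(abc,-\tau_1\tau_2\tau_3)$&
\end{tabular}
\caption{The free moves. Cost $0$ means $(0,0)$.}\label{tab}
\end{table}

The five cases cover every ready vertex in no tie, since no edge at
$v$ is repeated or lies inside a triangle, and no two triangles at $v$
occupy the same triple.

\begin{lemma}\label{L_free}
The free moves at a ready vertex that lies in no tie are sound and
exhaustive.
\end{lemma}

\begin{proof}
The diagonal entry at $v$ and the objects at $v$ contribute
\[
d|x_v|^2+2\re(\bar x_vg)+Q,\qquad g=g_ax_a+g_bx_b+g_cx_c,
\]
where $Q$ collects the entries of the triangles on the pairs in $abc$.
By \eqref{eq:mono} we may assume $U=\FF e_v\oplus U'$, and after
rescaling $x_v$ we have $d=0$ or $d=\varepsilon=\pm1$. Apply
Proposition~\ref{P_elim}. If $d=\varepsilon$, then at cost
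$[\varepsilon]$ the objects at $v$ are replaced by the off-diagonal
entries
\begin{equation}\label{eq:schur}
R_{uw}=Q_{uw}-\varepsilon\bar g_ug_w .
\end{equation}
If $d=0$, then at no cost they are replaced by $Q$ and the equation
$g=0$.

For exhaustiveness we check that each such outcome realizes a listed
replacement. For soundness of a pivot we are given real entries $R$,
and must solve \eqref{eq:schur} for $g$ and $Q$ with the correct
triangle signs. For soundness of a move that creates a tie, we take
$d=0$ and let $g$ be a form that vanishes on $U'$ and has that tie as
its support. This disposes of A2, B3, C3 and D3: there every entry of
$Q$ lies inside the tie, so by Observation~\ref{Ob_absorb} it may be
given whatever sign its triangle needs.

\medskip\noindent\emph{Case A.}
Here $Q=0$. If $|N|=3$, then
$R_{ab}R_{bc}R_{ca}=-\varepsilon|g_ag_bg_c|^2$. Conversely, the real
equations $g_ug_w=-\varepsilon R_{uw}$ are solvable when their three
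right sides have positive product. The rest is immediate.

\medskip\noindent\emph{Case B.}
The product of the triangle is $g_aQ_{ab}\bar g_b$. If $R_{ab}=0$ it
equals $\varepsilon|g_ag_b|^2$, so this outcome is possible exactly
when $\varepsilon=\tau$. A given real $R_{ab}\ne0$ is obtained from
small $g_a,g_b$ with $\tau g_ag_bR_{ab}>0$. If $d=0$ we obtain B3, by
Observation~\ref{Ob_absorb}.

\medskip\noindent\emph{Case C.}
If $d=0$ we obtain C3. Otherwise $R_{ac}$ and $R_{bc}$ are nonzero and
\[
R_{ab}R_{bc}R_{ca}
=|g_c|^2\bigl(g_aQ_{ab}\bar g_b-\varepsilon|g_ag_b|^2\bigr).
\]
So we obtain C1 if $\varepsilon=-\tau$, and C2 if $\varepsilon=\tau$.
Conversely, given real $R$, any $g_c\ne0$ determines $g_a$, $g_b$ and
$Q_{ab}$. With $t=g_ag_b=R_{ac}R_{bc}/g_c^2$, the product of the
triangle is $tR_{ab}+\varepsilon t^2$. It has sign $\tau$ if we take
$g_c$ large for C1, and $g_c$ small for C2.

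\medskip\noindent\emph{Case D.}
Let $t_1,t_2$ be the $va$ entries of the two triangles, so that
$g_a=t_1+t_2$. Their products are $p_1=t_1Q_{ab}\bar g_b$ and
$p_2=t_2Q_{ac}\bar g_c$.

Suppose $d=\varepsilon$. Then $R_{bc}\ne0$, so we obtain D1 unless
$R_{ab}=R_{ac}=0$. In that event $g_a\ne0$ and
$p_1/|g_b|^2+p_2/|g_c|^2=\varepsilon|g_a|^2$. Hence
$\varepsilon\in\{\tau_1,\tau_2\}$, and we obtain D2.

Conversely, given real $R$, choose $g_b,g_c$ with
$g_bg_c=-\varepsilon R_{bc}$. For small $g_a\ne0$, the entries
$Q_{ab},Q_{ac}$ determined by \eqref{eq:schur} are nonzero. We can
split $g_a=t_1+t_2$ with prescribed signs as long as one of them is
the sign of $g_a$. It is therefore enough to have
\[
\tau_1g_ag_bQ_{ab}>0\quad\text{or}\quad\tau_2g_ag_cQ_{ac}>0 .
\]
For D1, say with $R_{ab}\ne0$, the first inequality holds for one of
the two signs of $g_a$. For D2, both $g_ag_bQ_{ab}$ and $g_ag_cQ_{ac}$
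have sign $\varepsilon$, so one of the inequalities holds.

Now suppose $d=0$. If $g_a\ne0$ we obtain D3. If $g_a=0$, then $g$ has
support $bc$, and on $\ker g$ the form $Q$ agrees with the form having
the single off-diagonal entry
\[
Q_{ab}-\frac{g_b}{g_c}Q_{ac}
=\frac{g_b}{t_1}\left(\frac{p_1}{|g_b|^2}+\frac{p_2}{|g_c|^2}\right)
\]
in position $ab$. This entry can be zero exactly when
$\tau_1=-\tau_2$. Over $\RR$ it can be given any nonzero value,
whatever the signs, by the choice of $p_1$, $p_2$ and $t_1$. This
settles D4 and D5 in both directions.

\medskip\noindent\emph{Case E.}
If $d=\varepsilon$ we obtain E1. Conversely, given real $R$, take
$g_a=g_b=g_c$ so large and positive that the three entries of $Q$ are
nonzero. Give the triangles $vab$, $vbc$, $vca$ positive entries on
$va$, $vb$, $vc$ respectively. The sign of the remaining entry of each
triangle is then prescribed. Each $g_u$ has to be the sum of a
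positive number and a number of prescribed sign, which is possible.

If $d=0$ and $g=0$, the entries of these three triangles in row $v$
have the form $(t_a,-t_b)$, $(t_b,-t_c)$, $(t_c,-t_a)$. Their three
products multiply to $-|t_at_bt_c|^2Q_{ab}Q_{bc}Q_{ca}$, so we obtain
E2. Conversely, given a real $Q$ realizing the triangle of E2, choose
the signs of $t_a,t_b,t_c$ to make two of the original signs correct.
The third is then correct also.

Finally let $d=0$ and $g\ne0$. We claim that on $\ker g$ the form $Q$
agrees, up to diagonal terms, with a triangle of either sign $\tau$,
so that E2 covers this outcome as well. If, say, $g_a\ne0=g_c$, then
$x_a$ is a multiple of $x_b$ on $\ker g$, and $Q_{ab}$ can be changed
at will. If $g$ has full support, rescale so that $g=x_a+x_b+x_c$.
Adding $2\re(\bar\ell g)$ for a linear form $\ell$ changes
$Q_{ab},Q_{bc},Q_{ca}$ by
\[
\bar\ell_a+\ell_b,\qquad\bar\ell_b+\ell_c,\qquad\bar\ell_c+\ell_a .
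\]
These are any three complex numbers with real sum. So if
$Q_{ab}+Q_{bc}+Q_{ca}$ has imaginary part $2m$, we can change the
entries to $1+mi$, $-1+mi$ and $-\tau$. Their product is
$\tau(1+m^2)$.
\end{proof}

A \emph{reduction} of a diagram is a sequence of merging, tie and free
moves that ends with the empty diagram.

\begin{theorem}\label{Th_diagram}
The cost of any reduction of a diagram $\Gamma$ lies in
$\cJ_\RR(\Gamma)$. Suppose that every object of $\Gamma$ is a clique
in a chordal graph $K$ on $V$ with no clique of size five. Then every
member of $\cJ_\CC(\Gamma)$ is at least the cost of a reduction that
removes the vertices in a given elimination order of $K$.
\end{theorem}

\begin{proof}
For the empty diagram $\cJ_\RR=\cJ_\CC=\NN^2$, so the first statement
follows from soundness. For the second, let $v$ be the first vertex in
the order. It has at most three neighbors in $K$, and they form a
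clique. Merge until $v$ is ready, and then remove it. Every object of
every resulting diagram is a clique in $K-v$. By
Lemmas~\ref{L_merge}, \ref{L_tie} and~\ref{L_free} the alternatives at
each step are exhaustive, so the statement follows by induction on
$|V|$.
\end{proof}

Together with Observation~\ref{Ob_graph} and the inclusion
$\cI(G)\subseteq\hcI(G)$, this proves Claim 1 of
Theorem~\ref{Th_main}.

\section{Determination of the inertia set}\label{S4}

A graph may have exponentially many reductions, but their costs can be
collected by dynamic programming.

\begin{proof}[Proof of Claim 2 of Theorem~\ref{Th_main}]
A suitable $K$ and an elimination order can be found in linear time
\cite{B}. Let $N_v$ be the set of later neighbors of $v$ in $K$. If it
is nonempty, call its first member $w$ the parent of $v$; then
$N_v\subseteq N_w\cup\{w\}$. We process the resulting rooted forest
from the leaves upward.

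For each $v$ we compute a list of pairs $(\Delta,c)$, where $\Delta$
is a diagram on $N_v$ admitting no merging move and $c$ is a cost.
Start with the edges of $G$ from $v$ to $N_v$, at cost zero. For each
child in turn, combine every current pair with every pair in the
child's list: unite the objects, add the costs, and merge to
completion in all possible ways. After the last child, the current
diagram holds all objects containing $v$. Remove $v$ and merge again,
in all possible ways.

Moves in different branches act on different objects, so this
procedure follows all alternatives of a sequence of exhaustive
families of sound moves. Hence $\cJ_\RR(G)$ consists of the pairs that
are at least a sum of costs, one from the list of each root.

On four given vertices there are only boundedly many diagrams that
admit no merging move. For each we keep only the minimal costs. There
are at most $n+1$ of these, since all costs are at most $(n,n)$. Thus
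two lists can be combined in $O(n^2)$ steps, and this is done $O(n)$
times.
\end{proof}

To find the shape of $\cI(G)$ we vary the signs in a fixed reduction.
For even $m$ define the \emph{dotted stripe}
\[
\DD_m=\{(p,q)\in\NN^2_m:p\equiv q\pmod4\}.
\]

\begin{proposition}\label{P_shape}
Fix a reduction of a graph, and change the signs of its pivots in all
ways that respect the conditions on the moves. The resulting set of
costs has the form $(k,k)+\NN^2_m$ or $(k,k)+\DD_{4j}$.
\end{proposition}

\begin{proof}
Assign to each triangle a set of pivots, its \emph{sources}. A
triangle created by A1 has that pivot as its only source. One produced
by C1, or renamed by T2, inherits the sources of its predecessor. One
created by E2 has the union of the three sets of sources. Since
$\tau_1+\tau_2+\tau_3\equiv-\tau_1\tau_2\tau_3\pmod4$, induction shows
that a triangle of sign $\tau$ satisfies
\[
\tau\equiv-\sigma\pmod 4,
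\]
where $\sigma$ is the sum of the signs of its sources.

Conditions occur only in B2, C2, D2, D5 and the last alternative of
M3. To each such move attach a \emph{group}, consisting of the sources
of the triangles it destroys, together with the move itself if it is a
pivot. None of these moves creates a triangle, so the groups are
disjoint and their signs can be chosen independently.

Except for D2, the condition says that the signs in the group sum to a
multiple of $4$. Such a group of size $m$ contributes $\DD_m$.

For D2, suppose that the condition fails, so
$\tau_1=\tau_2=-\varepsilon$, and that the signs in the group are not
all equal. Some source has sign $-\varepsilon$. Reversing both it and
$\varepsilon$ preserves the cost and changes exactly one $\tau_i$, so
the condition now holds. The two constant choices of signs are either
both allowed or both forbidden. Hence a group of size $m$ contributes
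$\NN^2_m$ or $(1,1)+\NN^2_{m-2}$.

A pivot in no group contributes $\NN^2_1$, and a tie move contributes
$(1,1)$. The result now follows from
$\NN^2_m+\NN^2_{l}=\NN^2_{m+l}$ and
\[
\DD_{4j+2}=(1,1)+\DD_{4j},\qquad
\DD_{4j}+\DD_{4l}=\DD_{4j+4l},\qquad
\DD_{4j}+\NN^2_m=\NN^2_{4j+m}\quad(m\ge1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim 3 of Theorem~\ref{Th_main}]
By Claim 1, $(r,s)\in X+\NN^2_t\subseteq\cI(G)$ for some $t\ge0$ and
some set $X$ as in Proposition~\ref{P_shape}. The set $X+\NN^2_t$
again has one of the two forms. If $4\nmid r-s$ it has the first form,
and contains $(r-1,s+1)$. If $4\mid r-s$, either form contains
$(r-2,s+2)$. Now $\cI(G)$ is symmetric, because $\cS(G)=-\cS(G)$.
Starting from a pair of minimum rank with $r\ge s$ and repeating these
steps, we reach one with $r-s\in\{0,1\}$.
\end{proof}

The exception for multiples of $4$ is needed. We include the following
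example only to show this, and claim no novelty for it.

\begin{example}
Let $G$ be the graph of the cube, which has treewidth three. Positive
pivots at the four vertices of one color class leave four triangles of
sign $-1$. Move E2 turns three of them into one of sign $+1$, and M3
cancels it against the fourth. So $(4,0)$ and $(2,2)$ lie in $\cI(G)$.

Suppose $A\in\cS(G)$ had partial inertia $(3,1)$. Write it as a Gram
matrix in a space of that signature. One color class gives four
mutually orthogonal vectors, no two of them proportional. If one of
them, $u$, were isotropic, the others would give three nonzero
orthogonal vectors in the definite plane $u^\perp/\RR u$. So the four
diagonal entries have signs $+,+,+,-$, and their Schur complement
vanishes. But by Case E, four triangles on the triples of a
four-element set can sum to zero only if their signs have product
$+1$. Hence $(3,1)\notin\cI(G)$.
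\end{example}

\section{A formula for treewidth two}\label{S5}

We regard a multigraph $H$ as a diagram with edges only, and define
$\mr_+(H)$ using its real realizing matrices. We need the following
theorem of Ekstrand, Erickson, Hay, Hogben and Roat.

\begin{theorem}[\cite{EEHHR}]\label{Th_E}
If $H$ is a multigraph of treewidth at most two, then
$\mr_+(H)=|H|-T(H)$.
\end{theorem}

If $H$ arises from $G$ by $k$ operations, this gives
$2k+\mr_+(H)=n-T(H)+k$.

\begin{proof}[Proof of Theorem~\ref{Th_two}]
\emph{Sufficiency.} Let $H$ attain $\TC_k(G)$ and put $m=\mr_+(H)$. By
Theorem~\ref{Th_diagram}, $H$ has a reduction of cost at most $(m,0)$
in which every removed vertex has at most two neighbors. No triangles
occur, so the pivot signs are unrestricted and
$\NN^2_m\subseteq\cJ_\RR(H)$. A deletion or identification amounts to
adding a tie, which can only shrink $\cJ_\RR$, and then applying T1 or
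T2. The proof that these two moves are sound did not use readiness.
Hence $(k,k)+\NN^2_m\subseteq\cJ_\RR(G)$, and
Observation~\ref{Ob_graph} applies.

\emph{Necessity.} Let $G$ now be a multigraph whose edges lie in a
chordal graph $K$ on the same vertices with no clique of size four.
Allow only deletions of vertices and identifications along edges of
$K$, performed on $G$ and $K$ together. These operations keep $K$
chordal and of treewidth at most two. We prove by induction on $|G|$
that if a real matrix $A$ realizes $G$ and $\pin(A)=(r,s)$, then some
$k\le\min(r,s)$ operations produce a multigraph $H$ with
$2k+\mr_+(H)\le r+s$. By Theorem~\ref{Th_E} this suffices.

The empty case is trivial. Let $v$ be first in an elimination order of
$K$, with neighbors among $a,b$. Let $d$ be its diagonal entry and
$g=g_ax_a+g_bx_b$ the rest of its row.

Suppose $d=0$ and $g\ne0$. By Proposition~\ref{P_elim}, the
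restriction of $A$ to $\ker g$ has partial inertia $(r-1,s-1)$. It
realizes the multigraph obtained by deleting the one vertex, or
identifying the two vertices, in the support of $g$. Apply the
induction hypothesis to this multigraph.

Suppose $d=0$ and $g=0$. Apply the induction hypothesis to $G-v$,
obtaining $H'$, and perform the same operations on $G$ to obtain $H$.
The edges at $v$ can still cancel, so $\mr_+(H)\le\mr_+(H')$.

Suppose $d\ne0$. The Schur complement has rank $r+s-1$ and realizes
$G-v$, with one new edge $ab$ if $g_ag_b\ne0$. Apply the induction
hypothesis to this multigraph inside $K-v$, obtaining $H'$, and let
the same operations take $G$ to $H$. It is enough to show that
$\mr_+(H)\le\mr_+(H')+1$. Take a positive semidefinite realization of
$H'$ of least rank. If the new edge survives in $H'$ and has entry
$p$, adding $(x_v+x_a-px_b)^2$ gives a realization of $H$. Otherwise
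the edges of $H$ at $v$ can be realized with at most one nonzero total
entry, say $t$ at $va$, and we add $(x_v+tx_a)^2$ or nothing.
\end{proof}

\section{Beyond treewidth three}\label{S6}

Three distinct points of a projective line have no invariant, but four
have a cross ratio. Both parts of Theorem~\ref{Th_four} come from
passing a cross ratio through a separator of size four.

Let $a,b,c,d$ be pairwise independent vectors in a plane, with
$c=\alpha a+\beta b$ and $d=\alpha'a+\beta'b$. Put
$[a,b;c,d]=\alpha'\beta/(\alpha\beta')$. If this number is $\lambda$,
then
\begin{equation}\label{eq:cr}
[a,b;d,c]=1/\lambda,\qquad[a,c;b,d]=1-\lambda,\qquad
[a,b;c,e]\,[a,b;e,d]=\lambda
\end{equation}
for any fifth vector $e$ independent of each of the others.

\begin{proof}[Proof of Claim 1 of Theorem~\ref{Th_four}]
Take four independent vertices $a,b,c,d$ and three disjoint
$4$-cycles. Join the consecutive vertices of the three cycles by
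matchings to $(a,b,c,d)$, to $(a,b,d,c)$ and to $(a,c,b,d)$. Each of
the three ways to pair off $a,b,c,d$ then occurs once as the pairing
of opposite vertices. The graph $G$ is cubic. Eliminating two opposite
vertices of each cycle, and then the other two, shows that its
treewidth is at most four. We prove that the least rank in both
$\cS(G)$ and $\cH(G)$ is $10$, and that it occurs only with partial
inertia $(6,4)$ or $(4,6)$. By Theorem~\ref{Th_main} the treewidth is
then exactly four.

Let $A\in\cH(G)$, rescaled so that the matching entries are $1$. Let
$C_1,C_2,C_3$ be the blocks of the cycles, each indexed by $a,b,c,d$
through its matching. Their nullities $n_i$ are at most $2$, since a
kernel vector is determined by two consecutive entries. Put
$W=\sum_i\ker C_i$ and $\rho=\dim W\ge\max_in_i$. Taking a Schur
complement on the nonsingular parts of the $C_i$ and using
\eqref{eq:border}, we obtain
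\[
\pin(A)=\sum_i\pin(C_i)+(\rho,\rho)+\pin(S|_{W^\perp}),
\]
where $S$ is the diagonal block on $a,b,c,d$ minus a matrix that
depends only on the $C_i$. Hence
$\rank A\ge12-\sum_in_i+2\max_in_i\ge10$. Equality holds exactly when
the three kernels are the same plane $W$ and $S$ vanishes on
$W^\perp$.

In that case each $C_i$ is a nondegenerate form on the plane
$\CC^4/W$. Denote the images of the standard basis by $a,b,c,d$. Each
form makes two of these vectors orthogonal exactly when they are
opposite on its cycle, so they are pairwise independent. The form with
$a\perp b$ and $c\perp d$ is diagonal in the basis $a,b$, with real
entries $p,q$ satisfying $p\bar\alpha\alpha'+q\bar\beta\beta'=0$. Thus
$\lambda=[a,b;c,d]$ is real, and this form is definite exactly when
$\lambda<0$. By \eqref{eq:cr}, the other two forms are definite
exactly when $1-\lambda<0$ and $1-1/\lambda<0$, respectively.
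Precisely one of these three inequalities holds. So $\pin(A)$ is
$(6,4)$ or $(4,6)$.

To attain rank $10$ over $\RR$, take four pairwise independent vectors
in $\RR^2$. For each pairing, the equation above supplies a
nondegenerate form; let $C_i$ be the corresponding Gram matrix. The
squares $x_a^2,x_b^2,x_c^2$ span the quadratic forms on $W^\perp$, so
the diagonal can be chosen to make $S$ vanish there.
\end{proof}

The proof of Claim 2 encodes arithmetic by cross ratios. This idea
goes back to von Staudt, and hardness results of a related kind for
matroids of bounded branch-width are due to Hlin\v en\'y \cite{Hl}. To
stay within treewidth four we build all constants from one inequality.

\begin{definition}
Let $\Omega=\RR\setminus\{0,1\}$ and $B=(-\infty,0)\cup[4,\infty)$. An
\emph{expression} is a formula built from the symbol $B$ by the
following operations on subsets of $\Omega$:
\[
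1/X,\qquad1-X,\qquad X\cap Y,\qquad
X\cdot Y=\{xy:x\in X,\ y\in Y\}\cap\Omega .
\]
\end{definition}

\begin{lemma}\label{L_expr}
It is NP-hard to decide whether an expression denotes a nonempty set.
\end{lemma}

\begin{proof}
Put $L_t=(-\infty,t]\cap\Omega$. Then $1/B=L_{1/4}$, and
$L_t\cdot\bigl(1/(1-L_t)\bigr)=L_{t/(1-t)}$ for $0<t<1/2$. This gives
expressions for $L_{1/3}$ and then for $L=L_{1/2}$. We obtain
$\{1/2\}=L\cap(1-L)$, and from it $\{2\}$ and $\{-1\}$. For an integer
$m\ge2$ we have $\{2m\}=\{2\}\cdot\{m\}$ and
$\{m+1\}=1-\{-1\}\cdot\{m\}$, so $\{m\}$ has an expression of length
$O(\log m)$. Next,
\[
M=L\cap(\{-1\}\cdot L)=[-\tfrac12,\tfrac12]\setminus\{0\},\qquad
(1/M)\cap(\{4\}\cdot M)=\{-2,2\}.
\]

We reduce from \textsc{Partition} \cite{K}, which asks whether given
positive integers $w_1,\dots,w_m$ satisfy $\sum\pm w_i=0$ for some
choice of signs. Put $u_i=8w_i$ and
$Y_i=\{-2,2\}\cdot(1/\{2u_i\})=\{\pm1/u_i\}$. Define
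\[
X_0=\{2\},\qquad X_i=\{u_i\}\cdot(1-X_{i-1}\cdot Y_i).
\]
By induction $X_i=\{u_i\pm x:x\in X_{i-1}\}$. Indeed, all these
numbers are congruent to $2$ modulo $4$, so no product is lost by
being equal to $1$. Thus
$X_m=\{u_m\pm u_{m-1}\pm\dots\pm u_1\pm2\}$. Since each $u_i$ is a
multiple of $8$, the set $X_m\cap\{2\}$ is nonempty exactly when the
instance has a solution. Each $X_{i-1}$ is used only once, so the
expression has polynomial length.
\end{proof}

We turn an expression into a graph $F$, its \emph{frame}, in which
some ordered $4$-cliques are \emph{marked}. Start with one $4$-clique
and place the expression on it. Placement on $(a,b,c,d)$ is defined
recursively:
\begin{itemize}
\item for $B$, mark $(a,b,c,d)$;
\item for $1/X$, place $X$ on $(a,b,d,c)$, and for $1-X$, place $X$ on
$(a,c,b,d)$;
\item for $X\cap Y$, place both $X$ and $Y$ on $(a,b,c,d)$;
\item for $X\cdot Y$, add a new vertex $e$ adjacent to $a,b,c,d$, then
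place $X$ on $(a,b,c,e)$ and $Y$ on $(a,b,e,d)$.
\end{itemize}
The frame is chordal and has treewidth at most four. A \emph{solution}
assigns a vector of a real plane to each vertex, so that adjacent
vertices get independent vectors and each marked quadruple has cross
ratio in $B$. By \eqref{eq:cr} and induction, four pairwise
independent vectors on the initial clique extend to a solution exactly
when their cross ratio lies in the set denoted by the expression.

We now build a diagram $\Gamma$. It contains the vertices of $F$, but
not its edges, and a tie on every $3$-clique of $F$. For each mark
$(a,b,c,d)$ it has a \emph{gadget} with eight new vertices
$w,p,y,z,u,t_1,t_2,t_3$, the ties $t_1pu$, $t_2zu$, $t_3pb$, and the
edges
\[
wa,\ wp,\ wy,\ wz,\quad t_1a,\ t_1y,\quad t_2a,\ t_2y,\quad
t_3y,\ t_3z,\quad cy,\ dz .
\]
Eliminate $t_1,t_2,t_3,u,w,p,y,z$ in this order, joining the neighbors
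of each to one another. Their neighbor sets are
\[
apuy,\quad auyz,\quad bpyz,\quad apyz,\quad apyz,\quad abyz,\quad
abcz,\quad abcd .
\]
So the objects of $\Gamma$ are cliques in a chordal graph of treewidth
at most four. Let $\mu$ be the number of marks, and put
$h=|F|+3\mu-2$.

\begin{lemma}\label{L_gadget}
If the frame has a solution, then $(h+\mu,h)\in\cJ_\RR(\Gamma)$. If
$\cJ_\RR(\Gamma)$ contains a pair $(r,s)$ with $r+s\le2h+\mu$, then
the frame has a solution.
\end{lemma}

\begin{proof}
We write each coordinate as the name of its vertex. Let $(A,U)$ be a
real realization for which the coordinates of $\pin(A,U)$ sum to at
most $2h+\mu$. By \eqref{eq:mono} we may take $U$ to be the common
kernel of one form for each tie. After rescaling the new coordinates,
the ties of each gadget read
\[
t_1=p+u,\qquad t_2=z-u,\qquad t_3=p-b .
\]
Thus $U\cong U_0\oplus\RR^{5\mu}$, where $U_0$ is defined by the ties
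of the frame and each gadget has free coordinates $w,p,y,z,u$.

On a $3$-clique of $F$, each coordinate is a combination of the other
two. Any two edges of $F$ are linked by a chain of $3$-cliques in
which consecutive members share an edge. So the two coordinates on any
edge span the dual of $U_0$. Hence $\dim U_0\le2$ and
$\codim U\ge h$. Also, $A$ restricted to $\RR^{5\mu}$ has one diagonal
block for each gadget, and each block has a nonzero $wp$ entry. Hence
$\rank(A|_U)\ge\mu$. Both bounds must be attained. Therefore adjacent
vertices of $F$ give independent vectors in the plane $U_0^*$, each
block has rank one, the coefficient $\delta$ of each $w^2$ is nonzero,
and nothing remains of $A|_U$ after the squares in all the $w$ are
completed.

Divide the contribution of one gadget by its $\delta$. Apart from
multiples of $p^2,y^2,z^2,u^2$, it is
\begin{align*}
&w^2+2w(f_aa+f_pp+f_yy+f_zz)+2t_1(m_1a+n_1y)+2t_2(m_2a+n_2y)\\
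&\qquad+2t_3(ky+lz)+2\gamma cy+2\gamma'dz
+\delta_1t_1^2+\delta_2t_2^2+\delta_3t_3^2 ,
\end{align*}
where all coefficients except the $\delta_i$ are nonzero. Complete the
square in $w$. The mixed terms containing $u$ vanish exactly when
\[
\delta_1=\delta_2=0,\qquad m_1=m_2,\qquad n_1=n_2 .
\]
Since $a$ and $b$ are independent, the remaining mixed terms
containing $p$, and the term in $yz$, then vanish exactly when
\[
\delta_3=0,\quad m_1=f_af_p,\quad n_1=f_yf_z,\quad
k=f_y(f_p-f_z),\quad l=f_pf_z .
\]
What is left of the mixed terms in $y$ and $z$ vanishes exactly when
\begin{equation}\label{eq:cd}
\gamma c=f_y\bigl(f_aa+(f_p-f_z)b\bigr),\qquad
\gamma'd=f_a(f_z-f_p)a+f_pf_zb
\end{equation}
on $U_0$. Put $\theta=f_p/f_z$, which lies in $\Omega$ because
$k\ne0$. Then \eqref{eq:cd} gives
\[
[a,b;c,d]=2-\theta-1/\theta .
\]
As $\theta$ runs over $\Omega$, the right side runs over exactly $B$.
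So we have a solution.

Conversely, regard the vectors of a solution as the coordinate
functions on a plane $U_0$. This plane satisfies the ties of the
frame. For each mark choose $\theta\in\Omega$ giving its cross ratio,
and put $f_p=\theta$ and $f_y=f_z=1$. Choose nonzero $f_a$ and
$\gamma$ satisfying the first equation of \eqref{eq:cd}. The second
then holds for some $\gamma'\ne0$, by equality of cross ratios. The
other displayed equations define nonzero values of $m_i,n_i,k,l$. Once
the squares in the $w$ are completed, only multiples of
$a^2,p^2,y^2,z^2$ remain, and we cancel them on the diagonal. Then
$\pin(A,U)=(\mu,0)+(h,h)$.
\end{proof}

\begin{proof}[Proof of Claim 2 of Theorem~\ref{Th_four}]
Given an expression, construct $\Gamma$ as above. It has
$N=|F|+8\mu$ vertices, and $2h+\mu\le2N$. Form a simple graph $G$ by
replacing each tie with $2N+1$ new vertices, each adjacent to exactly
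the three vertices of the tie. Then $G$ has treewidth at most four and
is constructed in polynomial time. By Lemma~\ref{L_expr} it suffices
to show that the following are equivalent:
\begin{enumerate}
\item[(a)] the expression denotes a nonempty set;
\item[(b)] $(h+\mu,h)\in\cI(G)$;
\item[(c)] $\mr(G)\le2h+\mu$.
\end{enumerate}

Assume (a), and take the realization $(A,U)$ given by
Lemma~\ref{L_gadget}. Give each new vertex diagonal entry zero, and as
its row a form that vanishes on $U$ and has its tie as support. By
\eqref{eq:border} and \eqref{eq:mono}, this member of $\cS(G)$ has
partial inertia at most $(h+\mu,h)$. Lemma~\ref{L_NE} gives (b), which
clearly implies (c).

Assume (c), and take a matrix of least rank in $\cS(G)$. Its rank is
at most $2N$, so among the $2N+1$ independent vertices that replace a
tie, at least one has diagonal entry zero. Keep one such vertex for
each tie, together with the vertices of $\Gamma$. By
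\eqref{eq:border}, the partial inertia of this principal submatrix
lies in $\cJ_\RR(\Gamma)$. Lemma~\ref{L_gadget} now gives (a).
\end{proof}

The gadget relies on $\theta$ being real, so the hardness proof does
not settle the Hermitian problem.

\begin{question}
Is $\hcI(G)=\cI(G)$ for every graph of treewidth four? If not, is the
Hermitian inverse inertia problem still NP-hard for these graphs?
\end{question}

\end{document}
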